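\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\lb}{\underline b}

\title{Winner's bliss and the English auction:\\ a necessary and sufficient condition for efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the English auction has an efficient ex-post equilibrium under horizontal uncertainty, that is, when each bidder's value rises with her own signal and falls with her rivals' signals. A group of bidders is at a ``standoff'' if each member could have the highest value with the lowest signal still possible for her. We prove that an efficient ex-post equilibrium exists if and only if, at every standoff, raising the group's signals raises the highest value. This replaces the sufficient condition of Echenique and Ho (2026) by an exact one, and removes their smoothness and endpoint assumptions. The necessity part applies to all pure strategies, monotone or not.
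\end{abstract}

\section{Introduction}

We ask when the English auction is efficient if a signal that favors one bidder is unfavorable to all of her rivals. Echenique and Ho (2026) call this horizontal uncertainty. It produces a winner's bliss, because learning that the other bidders have low signals makes the object more attractive.

Consider, for instance, a patent that will turn out to be useful for only one of several competing product designs. Each firm tests it against its own design, and a successful test makes it less likely that the patent suits anybody else. Such information makes it easy to rank the firms. It may nevertheless be hard to aggregate with an ascending price, since the object can lose value for everyone as the firms reveal their optimism by staying in.

Echenique and Ho prove that an efficient ex-post equilibrium exists under three hypotheses. Valuations are twice continuously differentiable. They satisfy Own-Effect Domination (OED), which says that an equal increase in all signals benefits every bidder. Finally, every value at the highest signal profile exceeds every value at the lowest one.

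Our main result (Section~\ref{sec:english}) is a condition that is both necessary and sufficient. We call it Rising Standoffs. It requires that, whenever no bidder in a group can be ruled out as the efficient buyer at her lowest remaining signal, any increase in the group's signals raise the highest value. Valuations need only be continuous, and there is no endpoint condition. When the condition fails, no strategy profile of any form is an efficient ex-post equilibrium.

The condition is easy to apply. It follows from OED, and more generally from positivity of the principal minors of the Jacobian. For linear valuations with an interior profile at which all bidders tie, it is equivalent to that positivity. It holds in the financial asset model of Echenique and Ho, extended to any number of investors, without restrictions on slopes. For symmetric bidders it reduces to monotonicity along diagonals (Section~\ref{sec:symmetric}). In that section we also show that, with three or more bidders, it matters that equilibrium is required at every signal profile and not merely at almost every one.

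The study of efficiency in English auctions goes back to the two-bidder theorem of Maskin (1992). Krishna (2003) gives sufficient conditions for many bidders, based on break-even bidding. The works closest to ours, after Echenique and Ho, are Dubra, Echenique and Manelli (2009), who introduce an own effect property that needs no derivatives, and Birulin and Izmalkov (2011), who show that a generalized single-crossing condition is essentially necessary and sufficient in their model. We take from these two papers the idea of imposing restrictions at ties among the highest-valued bidders. Their conditions were developed with vertical uncertainty in mind, and they compare the responses of different bidders' values. Such comparisons are not enough here: with two bidders single crossing is automatic, yet efficiency may fail.

Our construction also uses two known ideas. Bikhchandani, Haile and Riley (2002) observe that early exit prices can be lowered without changing the outcome, and Milgrom and Segal (2020) treat clock auctions as processes of iterated rejection. The winner's bliss is studied for first-price auctions by Chen, Nguyen and Shum (2026).

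\section{Model}\label{sec:model}

One object is for sale to the bidders in $N=\{1,\dots,n\}$, where $n\ge2$. Bidder $i$ privately observes a signal $x_i\in[0,1]$. If she buys at price $p$ her payoff is $v_i(x)-p$, and otherwise it is zero. Each $v_i:[0,1]^N\to\mathbb R$ is continuous, strictly increasing in $x_i$, and strictly decreasing in $x_j$ for $j\ne i$. Write
\[
\bar v(x)=\max_{i\in N}v_i(x),\qquad W(x)=\{i\in N: v_i(x)=\bar v(x)\}.
\]
We call the members of $W(x)$ the \emph{leaders} at $x$. If a leader's signal rises and the other signals stay fixed, she becomes the sole leader.

Since prices start at zero, we maintain the normalization
\begin{equation}\label{eq:sign}
\bar v(x)>0\quad\text{for all }x\ne\mathbf 0.
\end{equation}
It holds whenever values are nonnegative. Echenique and Ho state no sign restriction, but some restriction is needed. If $\bar v$ is negative somewhere, then at a nearby profile there is a sole leader who would rather not buy.

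Inequalities between vectors are coordinatewise, and $x_A\ll y_A$ means that $x_i<y_i$ for all $i\in A$. For a group $A\subseteq N$ and a profile $y$, let
\[
U(A,y)=\{x\in[0,1]^N: x\ge y,\ x_j=y_j\text{ for all }j\notin A\}.
\]
These are the profiles that remain possible when the signals outside $A$ are known and $y_A$ is a lower bound on the rest. Bidders outside $A$ are called \emph{outsiders}.

\section{English Auction}\label{sec:english}

The auction runs in rounds, starting at price zero. In each round, every active bidder names a price no lower than the current one. The price rises to the lowest price named, and all who named it quit publicly and for good. If two or more bidders remain, a new round begins. If one remains, she buys at the current price. If none remains, the object is sold at that price to one of those who have just quit, chosen uniformly at random. Echenique and Ho leave the treatment of simultaneous exits implicit; the rule just described is the usual one.

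A \textbf{strategy} names a price as a function of the bidder's signal and the public history. A strategy profile is an \textbf{ex-post equilibrium} if at no $x\in[0,1]^N$ can a bidder gain by deviating. It is \textbf{efficient} if at every $x$ only leaders receive the object with positive probability. Like Echenique and Ho, we consider pure strategies and impose no dominance refinement.

\begin{definition}
A pair $(A,y)$ with $|A|\ge2$ is a \textbf{standoff} if for each $i\in A$ there is a profile $x^i\in U(A,y)$, with $x^i_A\in(0,1)^A$, such that
\[
x^i_i=y_i\qquad\text{and}\qquad i\in W(x^i)\subseteq A .
\]
The valuations satisfy \textbf{Rising Standoffs} (RS) if, for every standoff $(A,y)$,
\begin{equation}\label{eq:RS}
\bar v(x)>\bar v(y)\quad\text{for all }x\in U(A,y)\setminus\{y\}\text{ with }x_A\in(0,1)^A .
\end{equation}
\end{definition}

The simplest standoff is a tie: if $W(y)=A$ and $y_A\in(0,1)^A$, take $x^i=y$ for all $i$. Under RS there are no other standoffs, because $x^i\neq y$ would give $\bar v(x^i)=v_i(x^i)<v_i(y)\le\bar v(y)$. So RS says two things: every standoff is a tie, and the highest value rises when the signals of tied leaders rise.

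\begin{theorem}\label{thm:main}
The English auction has an efficient ex-post equilibrium if and only if the valuations satisfy RS.
\end{theorem}

The proof is in the appendices. The equilibrium has two phases. Throughout, the history reveals the signals of those who have quit and a lower bound on each remaining signal. In the first phase, bidders quit when their signals are too low for them to be needed, while at least one bidder waits whatever her signal. Prices in this phase are low and serve only to communicate signals. If the auction ends here, the buyer would have been a leader even with the lowest signal, so the low price tempts no one. The first phase ends when the lower bounds reach a standoff, or a limit of standoffs. By RS the active bidders are then tied. In the second phase the bounds move along a curve of ties, and the price equals the common value. This is the break-even bidding of Krishna (2003) and of Echenique and Ho.

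The converse rests on simultaneous exits. We show that just below any interior tie there are ties at which the leaders are the last bidders left and all quit at once. The price must then equal their common value, and higher signals must stay longer, so the value has to rise. The difficulty is that strategies are arbitrary. A bidder might stay longer with a low signal than with a high one, and the leaders might quit in stages.

To apply the theorem, say that a group $A$ has the \emph{P-property} if, for all $y$ and all $x\in U(A,y)\setminus\{y\}$, some $i\in A$ has $v_i(x)>v_i(y)$. The name follows the P-functions of Mor\'e and Rheinboldt (1973). Only a bidder whose signal rises can gain value, so if $N$ has the P-property then so does every group.

\begin{proposition}\label{prop:P}
If $A$ has the P-property, then every standoff $(A,y)$ satisfies \eqref{eq:RS}.
\end{proposition}

\begin{proof}
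Let $i$ minimize $v_i(y)$ over $A$. If $x^i\ne y$, some $j\in A$ has $v_j(x^i)>v_j(y)\ge v_i(y)>v_i(x^i)$, which contradicts $i\in W(x^i)$. So $x^i=y$, and all members of $A$ are leaders at $y$. The P-property now gives \eqref{eq:RS}.
\end{proof}

\begin{corollary}\label{cor:OED}
Suppose that the valuations are continuously differentiable. An efficient ex-post equilibrium exists if OED holds, that is, if $\sum_j\partial v_i/\partial x_j>0$ everywhere for all $i$. It also exists if all principal minors of the Jacobian of $v$ are everywhere positive.
\end{corollary}

\begin{proof}
Let $x\ge y$ with $x\ne y$. Under OED, choose $i$ with the largest increase $d=x_i-y_i$. Along the segment from $y$ to $x$, the derivative of $v_i$ is at least $d\sum_j\partial v_i/\partial x_j>0$. Under the second hypothesis we use a theorem of Gale and Nikaido (1965): if the Jacobian has positive principal minors throughout a rectangle, then $x\ge y$ and $v(x)\le v(y)$ imply $x=y$. In both cases $N$ has the P-property.
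\end{proof}

Thus, under the normalization \eqref{eq:sign}, Theorem~3.1 of Echenique and Ho holds without its endpoint condition $\max_i v_i(\mathbf 0)<\min_i v_i(\mathbf 1)$. We now turn to their two applications.

\subsection{Linear valuations}

Let $v(x)=a+Jx$, where $J$ has positive diagonal entries and negative off-diagonal entries.

\begin{corollary}\label{cor:linear}
Suppose that all bidders tie at some $y\in(0,1)^N$. An efficient ex-post equilibrium exists if and only if all principal minors of $J$ are positive.
\end{corollary}

\begin{proof}
Corollary~\ref{cor:OED} gives one direction. A matrix with nonpositive off-diagonal entries has positive principal minors if and only if it maps some nonnegative vector to a strictly positive one (Berman and Plemmons, 1994, Chapter~6). So if some principal minor of $J$ is not positive, no $w\ge0$ has $J^{\top}w\gg0$. By the theorem of the alternative, some nonzero $u\ge0$ has $Ju\le0$. Then \eqref{eq:RS} fails at the standoff $(N,y)$ with $x=y+\epsilon u$.
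\end{proof}

For $v_i=2+x_i-2x_j$, Echenique and Ho show that break-even bidding is not an equilibrium. The determinant is $-3$, so in fact there is no efficient ex-post equilibrium at all. By contrast, $v_1=2+x_1-2x_2$ and $v_2=2+3x_2-x_1$ violate both OED and the endpoint condition, but the determinant is $1$ and an efficient ex-post equilibrium exists. The next example shows that RS is strictly weaker than the P-property.

\begin{example}
Let
\[
v_1=3+x_1-2x_2-x_3,\qquad v_2=3+x_2-2x_1-x_3,\qquad v_3=4+x_3-\tfrac12(x_1+x_2).
\]
Each bidder is the sole leader somewhere. The group $\{1,2\}$ lacks the P-property, and the break-even system $v_1=v_2=v_3$ has no solution. However, $v_1\ge v_3$ requires $x_1>x_2$, and $v_2\ge v_3$ requires $x_2>x_1$. A standoff containing both 1 and 2 would therefore have $y_1>y_2>y_1$. The groups $\{1,3\}$ and $\{2,3\}$ have positive principal minors, hence the P-property. So RS holds, and an efficient ex-post equilibrium exists.
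\end{example}

\subsection{A financial asset with many states}

There are $n$ states. Investor $i$ values an asset at $V_i(x_i)$ in state $i$, and at zero in the other states. Suppose that the posterior probability of state $i$ is proportional to $L_i(x_i)$, so that
\[
v_i(x)=\frac{L_i(x_i)}{\sum_j L_j(x_j)}\,V_i(x_i).
\]
All $L_i$ and $V_i$ are continuous, positive and strictly increasing on $[0,1]$. For $n=2$ this is the value and growth model of Echenique and Ho with bounded likelihood ratios. There OED requires the $V_i$ to be steep enough to offset the movement in beliefs.

No such restriction is needed. Given $x\ge y$ with $x\neq y$, choose $i$ to maximize $L_i(x_i)/L_i(y_i)$. The posterior probability of state $i$ does not fall, and $V_i$ strictly rises. So $N$ has the P-property, and an efficient ex-post equilibrium always exists.

\section{Symmetric Bidders}\label{sec:symmetric}

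Suppose that $v_i(x)=v(x_i,x_{-i})$, where $v$ is symmetric in its last $n-1$ arguments. The leaders are then the bidders with the highest signal. For $2\le r\le n$ and $z\in[0,1]^{n-r}$, let $h_r(t,z)=v(t,\dots,t,z)$, with $t$ repeated $r$ times. We put $\max z=0$ when $r=n$.

\begin{corollary}\label{cor:sym}
An efficient ex-post equilibrium exists if and only if $h_r(\cdot,z)$ is strictly increasing on $(\max z,1)$ for all $r\geq 2$ and all $z$.
\end{corollary}

\begin{proof}
At a standoff, $y_i=x^i_i\ge x^i_j\ge y_j$ for all $i,j\in A$. So the standoffs are exactly the pairs in which the members of $A$ share a signal $t\in(\max z,1)$, where $z$ lists the outsiders' signals. RS therefore implies the stated monotonicity. Conversely, let $x$ be as in \eqref{eq:RS}, and let $t'>t$ be its highest signal. Then $\bar v(x)\ge h_{|A|}(t',z)>h_{|A|}(t,z)=\bar v(y)$.
\end{proof}

The conditions with $r\ge3$ are needed only because equilibrium is required at every profile.

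\begin{proposition}\label{prop:null}
Suppose that $\mu=\min\bar v>0$, and that $h_2(\cdot,z)$ is strictly increasing on $(\max z,1)$ for all $z$. Then there is a strategy profile that is efficient, and from which no bidder gains by deviating, at every profile of distinct signals.
\end{proposition}

\begin{proof}
While more than two bidders are active, bidder $i$ names $\mu x_i$. When two remain, she infers the other $n-2$ signals $z$ from the exit prices and names $h_2(x_i,z)$. If the prescribed price is below the current one, she names the current one. Let $t$ be the highest signal among her rivals, and let $z$ list their other signals. If she never quits, she buys at $h_2(t,z)\ge\mu$, and no deviation obtains the object at another price. Buying at this price is profitable exactly when $x_i>t$, which is when the proposed strategy buys.
\end{proof}

For example, let $v_i=a+x_i-c\sum_{j\ne i}x_j$ with $c>0$ and $a>c(n-1)$. An efficient ex-post equilibrium exists exactly when $c<1/(n-1)$. If a null set of profiles may be ignored, then $c<1$ suffices for every $n$.

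\section{Conclusion}

Under horizontal uncertainty, Rising Standoffs is the exact condition for the English auction to have an efficient ex-post equilibrium. We leave two related questions open. The first is the exact condition when equilibrium is required only almost everywhere; Proposition~\ref{prop:null} shows that it is strictly weaker than RS. The second concerns the hybrid models proposed by Echenique and Ho, in which some cross effects are positive. Both halves of our proof use the assumption that a rival's signal is bad news.

\appendix

\section{Proof of Theorem~\ref{thm:main}: sufficiency}

Assume RS. A \emph{path} for $A$ from $y$ is a continuous nondecreasing map $\sigma:[0,T]\to U(A,y)$ with $\sum_i(\sigma_i(t)-y_i)=t$ for all $t$. Paths are Lipschitz, and some signal strictly rises on every time interval. For $c\le1$, let $U_c(A,y)$ be the set of $x\in U(A,y)$ with $x_i\le c$ for all $i\in A$.

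\begin{lemma}\label{lem:path}
Let $y_i<c$ for all $i\in A$, and let $(g_i)_{i\in A}$ be continuous functions on $U_c(A,y)$. There is a path from $y$, ending when the first signal in $A$ reaches $c$, such that $\sigma_i$ is constant near every $t$ with $g_i(\sigma(t))>\min_{j\in A}g_j(\sigma(t))$.
\end{lemma}

\begin{proof}
Extend the $g_i$ to arbitrarily large signals by truncating the signals in $A$ at $c$. Build a polygonal path of length $n$ by repeatedly raising, by $\epsilon$, the signal of a bidder who minimizes $g_i$ at the current vertex. By the Arzel\`a--Ascoli theorem, these paths converge uniformly along a sequence $\epsilon\to0$. If $g_i>\min_jg_j$ at $\sigma(t)$, the same holds in a neighborhood of $\sigma(t)$. So for small $\epsilon$ the polygonal paths do not move $i$ on a fixed interval around $t$. Stop the limit when a signal in $A$ first reaches $c$.
\end{proof}

\subsection*{The second phase}

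Call $(A,y)$ \emph{settled} if $A\subseteq W(y)$ and $\bar v\ge\bar v(y)$ on $U(A,y)$. By RS and continuity, every standoff is settled. Being settled is preserved by limits in $y$ and by passing to nonempty subsets of $A$. If $(A,y)$ is settled, then $A$ contains a leader at every point of $U(A,y)$, since the outsiders' values fall.

\begin{lemma}\label{lem:settled}
Let $(A,y)$ be settled, with $|A|\ge2$ and $y_A\ll\mathbf 1$. There is a path from $y$, ending when the first signal in $A$ reaches $1$, along which $(A,\sigma(t))$ is settled and $\bar v(\sigma(t))$ is strictly increasing.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:path} with $g_i=v_i$ and $c=1$. Let $E$ be the set of times at which all members of $A$ have the same value. It is closed and contains $0$.

Let $t\in E$ with $0<t<T$. At $\sigma(t)$ the outsiders' values are below $\bar v(y)\le\bar v(\sigma(t))$, so $W(\sigma(t))=A$. Each member's signal has risen, since otherwise her value would be below $\bar v(y)$. So $(A,\sigma(t))$ is a standoff, and in particular it is settled.

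Suppose that some $t_1$ is not in $E$, and let $t_0=\max(E\cap[0,t_1])$. Near any time in $(t_0,t_1]$, the highest-valued members of $A$ do not move, while some other signal rises. Hence $\max_{i\in A}v_i(\sigma(t))$ is strictly decreasing on $[t_0,t_1]$. The outsiders' values decrease too, so $\bar v(\sigma(t_1))<\bar v(\sigma(t_0))$. This is impossible, because $(A,\sigma(t_0))$ is settled.

Thus $E=[0,T]$. By RS, $\bar v(\sigma(t))$ is strictly increasing on $(0,T)$. Both claims extend to $[0,T]$ by continuity.
\end{proof}

\subsection*{The first phase}

RS says nothing directly about zero signals, so we approach them from the interior. Let $\emptyset\ne Z\subseteq A$ and $y_Z=\mathbf 0$. We think of $Z$ as the bidders who are still waiting. Call $(A,Z,y)$ \emph{guarded} if there are numbers $c_k<1$ with $c_k\to1$, and profiles $y^k\to y$ with $y^k_A\in(0,c_k)^A$, such that for all $k$ and all $x\in U_{c_k}(A,y^k)$:
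\begin{enumerate}
\item[(G1)] $W(x)\subseteq A$;
\item[(G2)] if $i\in A\setminus Z$ and $x_i=y^k_i$, then $i\notin W(x)$.
\end{enumerate}
The triple $(N,N,\mathbf 0)$ is guarded. Taking limits in (G1) shows that, for a guarded triple, $A$ contains a leader at every point of $U(A,y)$.

For a path from $y$ with $T>0$, we record who has begun to move. For $t<T$, let $D(t)$ be the set of $i$ with $\sigma_i(t')>y_i$ for all $t'>t$. Let $D(T)$ be the set of $i$ with $\sigma_i(T)>y_i$. These sets increase with $t$.

\begin{lemma}\label{lem:guarded}
Let $(A,Z,y)$ be guarded, with $|A|\ge2$ and $y_A\ll\mathbf 1$. There is a path from $y$, possibly with $T=0$, such that $\sigma_A(t)\ll\mathbf 1$ for $t<T$ and:
\begin{enumerate}
\item[(a)] either $\sigma_i(T)=1$ for some $i\in A$, or $(A,\sigma(T))$ is settled;
\item[(b)] if $T>0$, then $(A\setminus B,\,Z\setminus D(t),\,\sigma(t))$ is guarded for all $t\in[0,T]$ and all $B\subseteq D(t)$. In particular, $Z\setminus D(t)\neq\emptyset$.
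\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in U_{c_k}(A,y^k)$ and $i\in A$, define
\[
g_i^k(z)=\max\{v_i(x)-\bar v(x): x\in U_{c_k}(A,z),\ x_i=z_i\}\le0 .
\]
This function is continuous, and it does not increase when signals other than $z_i$ rise. Let $\sigma^k$ be the path from $y^k$ given by Lemma~\ref{lem:path} for these functions. Stop it at the first time $T_k$ at which either all the $g_i^k$ vanish or a signal in $A$ reaches $c_k$.

For $t<T_k$ we have
\begin{equation}\label{eq:safe}
g_i^k(\sigma^k(t))<0\quad\text{if } i\in A\setminus Z\text{ or }\sigma_i^k(t)>y_i^k .
\end{equation}
Indeed, if $i$ has moved, consider the first time at which her signal reached $\sigma^k_i(t)$. At that time $g^k_i=\min_jg^k_j<0$, and only other signals have risen since. If $i\in A\setminus Z$ has not moved, use (G2).

Pass to a subsequence along which the $T_k$ converge, the paths (held constant after $T_k$) converge uniformly, and the reason for stopping is always the same. Let $\sigma$ be the limit path. If all the $g_i^k$ vanish at $\sigma^k(T_k)$, then $(A,\sigma^k(T_k))$ is a standoff by (G1), so the limit pair is settled. Otherwise, some signal in $A$ equals $1$ at the end of $\sigma$. If a signal in $A$ reaches $1$ earlier, cut $\sigma$ at the first such time. This proves (a).

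For (b), choose $t_k\to t$ with $t_k<T_k$ such that, for large $k$, every member of $D(t)$ has moved along $\sigma^k$ by time $t_k$. This is possible by a diagonal argument, using times slightly above $t$ if $t<T$ and slightly below $t$ if $t=T$. We check the definition with the profiles $\sigma^k(t_k)$.

By \eqref{eq:safe}, no member of $B$ is a leader on $U_{c_k}(A\setminus B,\sigma^k(t_k))$, which gives (G1). Condition (G2) also follows from \eqref{eq:safe}. A leader at $\sigma^k(t_k)$ belongs to $A$ and has $g_i^k=0$ there, so she lies in $Z\setminus D(t)$. This set is therefore nonempty, and its members have $\sigma_i(t)=0$.
\end{proof}

\subsection*{Strategies}

Define
\[
\lambda(z)=\frac1n\Big(\sum_{j\in N}z_j\Big)\min_{x\ge z}\bar v(x).
\]
By \eqref{eq:sign}, $\lambda$ is strictly increasing along paths, and $0\le\lambda(z)\le\bar v(x)$ whenever $x\ge z$. Fix a price $\bar p>\max\bar v$.

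We attach a \emph{state} to each history that occurs at some signal profile. A state is a guarded triple $(A,Z,y)$ or a settled pair $(A,y)$, where $A$ is the set of active bidders, $y_A\ll\mathbf 1$, and the true profile lies in $U(A,y)$. The initial state is $(N,N,\mathbf 0)$.

For each state with $|A|\ge2$, fix a path $\sigma:[0,T]\to U(A,y)$ that ends when the first signal in $A$ reaches $1$. From a settled state, use Lemma~\ref{lem:settled}. From a guarded state, use Lemma~\ref{lem:guarded}, and if that path ends with all signals in $A$ below $1$, continue it by Lemma~\ref{lem:settled}. Call a time \emph{settled} if it belongs to a portion supplied by Lemma~\ref{lem:settled}, including that portion's initial time. Call it \emph{guarded} otherwise. Set
\[
P(t)=\begin{cases}\lambda(\sigma(t))&\text{at guarded times,}\\ \bar v(\sigma(t))&\text{at settled times.}\end{cases}
\]
Then $P$ is strictly increasing, and it is below $\bar p$.

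For an active bidder $i$ with signal $x_i\ge y_i$, let $t_i=\max\{t:\sigma_i(t)\le x_i\}$. She names $P(t_i)$ if $t_i<T$ or $\sigma_i(T)=1$, and she names $\bar p$ otherwise. A bidder with $x_i<y_i$ names $\bar p$. After a history that occurs at no signal profile, everyone names the larger of $\bar p$ and the current price.

Some bidder has $\sigma_i(T)=1$, so the round ends at a price $P(t)$. Let $B$ be the set of bidders who quit. Their signals are $x_i=\sigma_i(t)$. Those who remain have $x_j\ge\sigma_j(t)$ and $\sigma_j(t)<1$. If $t$ is guarded, then $B\subseteq D(t)$, so somebody remains, and the next state is $(A\setminus B,Z\setminus D(t),\sigma(t))$. If $t$ is settled and somebody remains, the next state is $(A\setminus B,\sigma(t))$. In both cases the next round's prices are at least $P(t)$, as the rules require.

\begin{proposition}
These strategies form an efficient ex-post equilibrium.
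\end{proposition}

\begin{proof}
In every state, the active set contains a leader at the true profile. So a sole remaining bidder is a leader. If all active bidders quit together, the time is settled and $x=\sigma(t)$, so all of them are leaders. This proves efficiency.

Fix $i$ and $x_{-i}$. Let $\pi$ be the price at which $i$ buys if she never quits. Any strategy gives her $\rho\,(v_i(x)-\pi)$ for some probability $\rho$. It is therefore enough to show that her proposed strategy buys for sure when $v_i(x)>\pi$, and never buys when $v_i(x)<\pi$. Consider the play in which her signal is $1$. Let $t$ be the time at which its last round with $i$ active ends, and put $z=\sigma(t)$. There are three cases.

\emph{Case 1: $t$ is guarded and $i$ buys.} The final state is $(\{i\},\{i\},z)$, so $i$ never belonged to the set $D(t')$ at the closing time $t'$ of a round. Hence she stays to the end, and buys, whatever her signal. By efficiency, $v_i(x)=\bar v(x)\ge\lambda(z)=\pi$.

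\emph{Case 2: $t$ is settled and no rival remains after it.} Then $z_{-i}=x_{-i}$ and $\pi=v_i(z)$. If $x_i>z_i$, she stays to the end and buys for sure, and $v_i(x)>\pi$. If $x_i=z_i$, she is indifferent. If $x_i<z_i$, then $v_i(x)<\pi$. Moreover, the last rival to quit is a leader at $z$, so $i$ is not a leader at $x$. By efficiency she does not buy.

\emph{Case 3: $i$ quits and some rival remains.} Since her signal is $1$, we have $t=T$ and $\sigma_i(T)=1$. In this round every rival names $P(T)$ or $\bar p$, and at least one names $\bar p$. If $i$ stays while some rivals quit at $P(T)$, the resulting history occurs at no signal profile. Hence $\pi=\bar p>v_i(x)$. The proposed strategy never buys, because all prices in the proposed play are below $\bar p$.
\end{proof}

These strategies can also be written as functions of the exit prices alone, which is the format of Echenique and Ho. A bidder who quits at $P(t)$, in this round or a later one, has signal $\sigma_j(t)$. The state and the price thus determine whether she quit in this round, so the rounds can be recovered one at a time from the prices.

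\section{Proof of Theorem~\ref{thm:main}: necessity}

Say that a strategy profile \emph{works} at $x$ if the outcome at $x$ is efficient and no bidder gains by deviating. A \emph{box for $A$} is a set of profiles in which the signals in $A$ range over open subintervals of $(0,1)$ and the other signals are fixed. We shall apply the two lemmas below to continuations of the auction. They are therefore proved for any set of bidders and any nonnegative starting price, and they do not use \eqref{eq:sign}.

Suppose that the strategies work on a box for $A$, with $|A|\ge2$. Consider the sequence of rounds in which the outsiders follow their strategies and no member of $A$ quits. In the last of these rounds only $A$ is active. For $i\in A$, let $b_i(s)$ be the \emph{moment} at which $i$ would quit along this sequence with signal $s$. It consists of the first round $r$ in which no active outsider names a lower price than she does, and the price $p$ that she names in it. We encode this pair as the real number $r+p/(1+p)$.

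In the play at $x$, the first members of $A$ to quit are those who attain
\[
q(x)=\min_{i\in A}b_i(x_i).
\]
A sole leader never quits. Hence, within the box,
\begin{equation}\label{eq:stay}
i\in W(x)\cap A\ \text{ and }\ s>x_i\quad\Longrightarrow\quad b_i(s)>\min_{j\in A\setminus\{i\}}b_j(x_j).
\end{equation}

For $|C|\ge2$, say that a profile $z$ \emph{closes on $C$} if, in the last round of the play at $z$, the active set is $C$ and all its members quit. Say that $z$ closes on $\{i\}$ if $i$ is the sole leader at $z$.

\begin{lemma}\label{lem:close}
Suppose that the strategies work on a box for $C$, and that a profile $z$ in the box closes on $C$. Then $C\subseteq W(z)$, and for every $x\in U(C,z)$ in the box:
\begin{enumerate}
\item[(a)] in the play at $x$, all nonmembers of $C$ quit before any member does;
\item[(b)] $\bar v(x)\ge\bar v(z)$, and the inequality is strict if $x_C\gg z_C$ and $x$ also closes on $C$.
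\end{enumerate}
\end{lemma}

\begin{proof}
The case $|C|=1$ is immediate. Let $|C|\ge2$, and let $p$ be the final price at $z$. Efficiency gives $C\subseteq W(z)$. A member could buy for sure at $p$ by staying in the last round, so $\bar v(z)\le p$.

If $i\in C$ and $s>z_i$, then $i$ is the sole leader at $(s,z_{-i})$. So with signal $s$ she stays through all rounds of the play at $z$, and names more than $p$ in the last one. It follows that the plays at $x$ and at $z$ agree until that last round begins. This proves (a), and shows that at $x$ a member of $C$ buys at a price of at least $p$.

By efficiency, such a buyer is a leader at $x$. Raise her signal slightly. She then buys for sure at a price of at least $p$. Her value must be at least that price, since otherwise she would gain by quitting at the starting price. Taking limits gives $\bar v(x)\ge p$, and in particular $\bar v(z)=p$. Finally, if $x_C\gg z_C$ and $x$ closes on $C$, then its final price exceeds $p$ and equals $\bar v(x)$.
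\end{proof}

\begin{lemma}\label{lem:key}
Let $A=W(y)$, and suppose that the strategies work on a box for $A$ that contains $y$. Then arbitrarily close to $y$, the box contains profiles $z$ with $z_A\ll y_A$ that close on $A$.
\end{lemma}

\begin{proof}
We use induction on $|A|$, for all auctions at once. If $|A|=1$, lower the leader's signal slightly. Let $|A|\ge2$. Shrink the box to a box $Q$ on which all leaders belong to $A$. From now on all profiles and signals are taken in $Q$, and distances are sums of absolute differences. Put
\[
\T=\{x\in Q:W(x)=A\},\qquad \lb_i(s)=\inf_{s'\ge s}b_i(s').
\]

Let $x\notin\T$ and $C=W(x)$. By the induction hypothesis, there are profiles $x'$ arbitrarily close to $x$, with $x'_C\ll x_C$ and the same other signals, that close on $C$. This has two consequences.
\begin{enumerate}
\item[(I1)] We have $\bar v\ge\bar v(x)$ on $Q\cap U(C,x)$. This follows from Lemma~\ref{lem:close}(b) on letting $x'\to x$.
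\item[(I2)] For each $i\in C$, there is $s<x_i$ with $\lb_i(s)\ge q(x)$. Indeed, take $s=x'_i$. By Lemma~\ref{lem:close}(a), every $s'\ge s$ satisfies $b_i(s')>\min_{l\in A\setminus C}b_l(x_l)\ge q(x)$.
\end{enumerate}

\medskip\noindent
\emph{Step 1: lowering the leaders.} Let $z\in\T$, let $M\subseteq A$ be nonempty, and let $\delta>0$ be small. We claim that, for every $x$ close enough to $z$, there is $w\le x$ within distance $\delta$ of $x$ such that $w_M=x_M$, the set $W(w)$ meets $M$, and $W(w)$ contains every $i$ with $w_i<x_i$.

The profiles $w$ with all these properties, except possibly that $W(w)$ meets $M$, form a compact set containing $x$. Choose one farthest from $x$, and suppose that $W(w)\cap M=\emptyset$. Then $w\notin\T$. By the induction hypothesis, the leaders' signals can be lowered a little further while they remain leaders. So $w$ must be at distance exactly $\delta$ from $x$.

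Fix $k\in M$. By strict monotonicity and compactness, $v_k(w)\ge v_k(x)+\omega$, where $\omega>0$ depends on $\delta$ but not on $x$ or $w$. By (I1), $\bar v(w)\le\bar v(x)$. Hence $\bar v(x)-v_k(x)\ge\omega$, which is false when $x$ is close to $z$.

\medskip\noindent
\emph{Step 2: ties below a tie.} Let $z\in\T$ and $j\in A$. For all small $\eta>0$, there is $w\in\T$ with $w\le z$ and $w_j=z_j-\eta$, and we may take $w\to z$ as $\eta\to0$.

To see this, apply Step~1 with $M=\{j\}$ and $x=(z_j-\eta,z_{-j})$. Every bidder with $w_i<z_i$ is a leader at $w$. If $w\notin\T$, then (I1) gives $\bar v(w)\le\bar v(z)$. But a bidder $l\in A\setminus W(w)$ has $w_l=z_l$, so $v_l(w)>v_l(z)=\bar v(z)$, a contradiction.

Applying this to each $j$ in turn, we see that every $z\in\T$ is a limit of profiles $w\in\T$ with $w_A\ll z_A$.

\medskip\noindent
\emph{Step 3: slow bidders.} For $z\in\T$, define
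\[
\theta(z)=\inf\{b_i(s):i\in A,\ s>z_i\}.
\]
This function is upper semicontinuous on $\T$. We claim that
\begin{equation}\label{eq:above}
\lb_i(s)>\theta(z)\quad\text{whenever }i\in A\text{ and }s>z_i .
\end{equation}
Take $s_0\in(z_i,s)$. With signal $s_0$, bidder $i$ is still a leader when the other members have signals $z_j+\epsilon$, for small $\epsilon>0$. By \eqref{eq:stay}, all $s'\ge s$ satisfy $b_i(s')>\min_{j\ne i}b_j(z_j+\epsilon)\ge\theta(z)$. This shows that $b_j(s'')>\theta(z)$ for every $j\in A$ and $s''>z_j$. The last inequality is therefore strict, and \eqref{eq:above} follows.

Call $i\in A$ \emph{slow} at $z$ if $\lb_i(s)>\theta(z)$ for some $s<z_i$. By the definition of $\theta$, not all members are slow. Choose $z^0\in\T$ with the largest number of slow bidders, taking $z^0=y$ if that number is zero. Let $\Lambda$ be the set of slow bidders at $z^0$, and let $M=A\setminus\Lambda\neq\emptyset$.

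By upper semicontinuity, the members of $\Lambda$ are slow at all nearby points of $\T$. By maximality, no one else is. More precisely, there is a box $V\subseteq Q$ around $z^0$ such that, for every $z\in\T\cap V$, the set of slow bidders is $\Lambda$, and
\begin{equation}\label{eq:slow}
b_i(x_i)>\theta(z)\quad\text{for all }i\in\Lambda\text{ and }x\in V .
\end{equation}

For $z,z'\in\T\cap V$ and $j\in M$, we have
\begin{equation}\label{eq:order}
z_j<z'_j\quad\Longrightarrow\quad\theta(z)<\theta(z')\ \text{ and }\ z_M\ll z'_M .
\end{equation}
For the first conclusion, take $s\in(z_j,z'_j)$. Then $\theta(z)<\lb_j(s)\le\theta(z')$, by \eqref{eq:above} and because $j$ is not slow at $z'$. For the second, suppose that $z'_i\le z_i$ for some $i\in M$. Step~2 gives $w\in\T\cap V$ near $z'$ with $w_i<z_i$ and $w_j>z_j$. The first conclusion then yields $\theta(w)<\theta(z)<\theta(w)$, which is absurd.

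\medskip\noindent
\emph{Step 4: low signals do not linger.} If $z,z'\in\T$ are close enough to $z^0$ and $z_M\ll z'_M$, then
\begin{equation}\label{eq:linger}
b_j(z_j)\le\theta(z')\quad\text{for all }j\in M .
\end{equation}
Suppose instead that $b_j(z_j)>\theta(z')$. Apply Step~1 at $z^0$ to $x=(z_j,z'_{-j})$. We obtain $w\in V$ with $w_M=x_M$ and a leader in $M$.

We claim that there are $i\in M$ and $s<z'_i$ with $\lb_i(s)\ge q(w)$. If $j\in W(w)$, take $i=j$ and $s\in(z_j,z'_j)$, and use \eqref{eq:stay}. Otherwise $w\notin\T$, and (I2) applies to a leader $i\in M\setminus\{j\}$, for whom $w_i=z'_i$.

By Step~2, choose $z''\in\T\cap V$ with $z''_A\ll z'_A$ and $z''_i>s$. Since $i$ is not slow at $z''$,
\[
q(w)\le\lb_i(s)\le\theta(z'').
\]
However, $b_l(w_l)>\theta(z'')$ for every $l\in A$. For $l\in\Lambda$ this is \eqref{eq:slow}. For $l\in M\setminus\{j\}$ it follows from \eqref{eq:above}. For $l=j$ we have $b_j(z_j)>\theta(z')>\theta(z'')$ by \eqref{eq:order}. This contradiction proves \eqref{eq:linger}.

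\medskip\noindent
\emph{Step 5: a simultaneous exit.} Fix $j\in M$. For all small $\eta>0$, use Step~2 to choose $z^\eta\in\T$ with $z_j^\eta=z^0_j-\eta$, so that $z^\eta\to z^0$ as $\eta\to0$. By \eqref{eq:order}, both $\theta(z^\eta)$ and each coordinate of $z^\eta_M$ are strictly decreasing in $\eta$. For $\eta'<\eta<\eta''$, inequalities \eqref{eq:above} and \eqref{eq:linger} give
\[
\theta(z^{\eta''})<b_i(z_i^\eta)\le\theta(z^{\eta'})\quad\text{for all }i\in M .
\]
A monotone function is continuous at all but countably many points. So there are arbitrarily small $\eta$ such that $z=z^\eta$ satisfies $b_i(z_i)=\theta(z)$ for all $i\in M$. At this profile the members of $M$ quit in the same round. By \eqref{eq:slow}, the members of $\Lambda$ stay past that round, and they do so for all signals near $z_\Lambda$.

Suppose that $\Lambda\ne\emptyset$. We find a profile $\hat z$ near $z$, with $\hat z_\Lambda\ll z_\Lambda$ and the same other signals, at which every bidder who survives that round has value at most $\bar v(z)$. If only one bidder survives, lower her signal slightly. Otherwise, the continuation is an English auction among the survivors, and the strategies work in it on a box for $\Lambda$ around $z$. Its set of leaders at $z$ is $\Lambda$, which is smaller than $A$. So the induction hypothesis and Lemma~\ref{lem:close}(b) provide $\hat z$.

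At $\hat z$ the object goes to a survivor, while the members of $M$ have values above $\bar v(z)$. This contradicts efficiency.

Hence $\Lambda=\emptyset$, $M=A$ and $z^0=y$. All members of $A$ quit in the same round at $z$, and $z_A\ll y_A$ by \eqref{eq:order}. Since $W(z)=A$, efficiency rules out any other bidder being active in that round. So $z$ closes on $A$.
\end{proof}

\begin{proposition}
If the English auction has an efficient ex-post equilibrium, then RS holds.
\end{proposition}

\begin{proof}
Let $(A,y)$ be a standoff, with profiles $(x^i)_{i\in A}$. Define the moments $b_i$ on the box $(0,1)^A\times\{y_{-A}\}$, and let
\[
m=\min_{i,j\in A}b_j(x^i_j).
\]
Applying \eqref{eq:stay} at $x^j$ gives
\begin{equation}\label{eq:first}
b_j(s)>m\quad\text{for all }j\in A\text{ and }s>y_j .
\end{equation}
So $m=b_j(y_j)$ for some $j$. This bidder is among the first members of $A$ to quit in the play at $x^j$, where she is a leader.

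Let $C=W(x^j)$. By Lemma~\ref{lem:key}, there are profiles $z$ arbitrarily close to $x^j$, with $z_C\ll x^j_C$ and the same other signals, that close on $C$. By Lemma~\ref{lem:close}(a), all nonmembers of $C$ quit before $j$ at $x^j$. Hence $C=A$.

At $z$, all members of $A$ quit at the same moment. That moment precedes $m=b_j(x^j_j)$, by \eqref{eq:stay} and because $z_j<x^j_j$. So $z_A\le y_A$ by \eqref{eq:first}. Letting $z\to x^j$ shows that $x^j=y$. Thus $W(y)=A$, and Lemma~\ref{lem:close}(b) gives, in the limit,
\begin{equation}\label{eq:weak}
\bar v(x)\ge\bar v(y)\quad\text{for all }x\in U(A,y)\text{ with }x_A\in(0,1)^A .
\end{equation}

Suppose that equality holds at some such $x\ne y$, and let $C'=W(x)$. A bidder whose signal has not risen has value below $\bar v(y)$ at $x$, so $C'\subseteq A$ and $x_{C'}\gg y_{C'}$. Apply Lemma~\ref{lem:key} twice. We first obtain $z'$ near $x$ that closes on $C'$, with $z'_{C'}\ll x_{C'}$; by continuity, $W(z')=C'$. We then obtain $z''$ near $z'$ that closes on $C'$, with $z''_{C'}\ll z'_{C'}$. Both can be taken in $U(A,y)$. By Lemma~\ref{lem:close}(b),
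\[
\bar v(z'')<\bar v(z')\le\bar v(x)=\bar v(y),
\]
which contradicts \eqref{eq:weak}. This proves \eqref{eq:RS}, and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{2pt}}
\item Berman, A. and R. J. Plemmons (1994): \emph{Nonnegative Matrices in the Mathematical Sciences}. SIAM.
\item Bikhchandani, S., P. A. Haile and J. G. Riley (2002): ``Symmetric separating equilibria in English auctions.'' \emph{Games and Economic Behavior} 38, 19--27.
\item Birulin, O. and S. Izmalkov (2011): ``On efficiency of the English auction.'' \emph{Journal of Economic Theory} 146, 1398--1417.
\item Chen, J., A. Nguyen and M. Shum (2026): ``The winner's bliss in common-value auctions under horizontal differentiation.'' arXiv:2606.08419.
\item Dubra, J., F. Echenique and A. M. Manelli (2009): ``English auctions and the Stolper--Samuelson theorem.'' \emph{Journal of Economic Theory} 144, 825--849.
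\item Echenique, F. and Y.-T. Ho (2026): ``Winner's bliss: interdependent-value auctions with horizontal uncertainty.'' arXiv:2610.25576.
\item Gale, D. and H. Nikaido (1965): ``The Jacobian matrix and global univalence of mappings.'' \emph{Mathematische Annalen} 159, 81--93.
\item Krishna, V. (2003): ``Asymmetric English auctions.'' \emph{Journal of Economic Theory} 112, 261--288.
\item Maskin, E. S. (1992): ``Auctions and privatization.'' In H. Siebert (ed.), \emph{Privatization}, 115--136. J.C.B. Mohr.
\item Milgrom, P. and I. Segal (2020): ``Clock auctions and radio spectrum reallocation.'' \emph{Journal of Political Economy} 128, 1--31.
\item Mor\'e, J. and W. Rheinboldt (1973): ``On P- and S-functions and related classes of $n$-dimensional nonlinear mappings.'' \emph{Linear Algebra and its Applications} 6, 45--68.
\end{list}

\end{document}
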